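# Sharp thresholds for high-dimensional Procrustes matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two clouds of $n$ Gaussian points in $\mathbb R^d$ have correlation $\rho$ after an unknown relabeling and an unknown rotation. We determine the sharp information-theoretic threshold for detecting this correlation, for every growth rate of $d\to\infty$. It is $\rho^2\sim 2\log d/d$ for $d\le n^{1/3}$, changes form at $d=n^{1/3}$, and becomes $\rho^4\sim4\log n/n$ for $d\gg\sqrt{n\log n}$. For $d\ll\sqrt{n\log n}$, estimation of the rotation has an all-or-nothing transition at the same point. For $d\gg\log n$ we also find the sharp threshold for almost exact matching and, unless $d\asymp\sqrt{n\log n}$, for exact matching.

## 1. Introduction

In the Procrustes matching model $\mathbb P_1$ we observe $X_1,\dots,X_n$ and
$$Y_i=\rho\,Q_*X_{\pi_*(i)}+\sqrt{1-\rho^2}\,Z_i,\qquad i\in[n].$$
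The $X_i,Z_i$ are $N(0,I_d)$, the permutation $\pi_*$ is uniform, $Q_*$ is Haar distributed on $O(d)$, and all are independent. Under the null $\mathbb P_0$, the two samples are independent standard Gaussian. For detection and matching, this is equivalent to observing two unlabeled Wishart matrices. Throughout, $t=\rho^2$ is known and $n,d\to\infty$.

### Previous results

**Matching.** Wang, Wu, Xu and Yolou [WWXY] found the thresholds for $d=o(\log n)$. In high dimension, Even, Ganassali, Maier and Massoulié [EGMM] recovered $\pi_*$ and $Q_*$ approximately when $\rho\to1$.

The best known guarantee is due to Niu, Schramm and Xu [NSX]: exact recovery is possible if
$$t\ge C\max\{\log n/d,\ \sqrt{\log n/n}\}$$
for a large constant $C$. This matches the known converse, up to a constant factor, when $d\ll\sqrt{n\log n}$.

The known converses come from revealing $Q_*$:

* Exact recovery succeeds with probability $o(1)$ if $\frac d2\log\frac1{1-t}\le(2-\varepsilon)\log n$ [DCK].
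* No estimator matches a positive fraction of the points if $d\gg\log n$ and $td\le(2-\varepsilon)\log n$ [WYFM].

A threshold up to constant factors for a different model, spherical geometric graphs, is announced in [HJLL].

**Detection.** With $Q_*$ known, the threshold is of order $t\asymp1/d$ [EH, JWX]. With $Q_*$ unknown, Li [Li] proved low-degree bounds and posed the information-theoretic threshold for multivariate shuffled regression as an open problem. We solve its Procrustes case. Gong, Wu and Xu [GWX] treat scalar responses.

### New results

Let $I_k(t)$ be the mutual information between $(X_i)_{i\le k}$ and $(Y_i)_{i\le k}$ when $\pi_*=\mathrm{id}$ and $Q_*$ is Haar. Put $t_\circ=\inf\{t:I_n(t)\ge n\log n\}$. Define $t_*$ as follows.

| Dimension | $t_*$ |
|---|---|
| $1\ll d\le n^{1/3}$ | $2\log d/d$ |
| $n^{1/3}\le d\le n^{1/2}$ | $\big(2\sqrt{\log(n/d)}-\sqrt{2\log(n/d^2)}\big)^2/d$ |
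| $n^{1/2}\le d\ll\sqrt{n\log n}$ | $2\log n/d$ |
| $d\asymp\sqrt{n\log n}$ | $t_\circ$, which is of order $\log n/d$ |
| $d\gg\sqrt{n\log n}$ | $2\sqrt{\log n/n}$ |

Fix $\varepsilon>0$.

**Theorem 1 (detection).** If $t\le(1-\varepsilon)t_*$, then $\mathrm{TV}(\mathbb P_0,\mathbb P_1)\to0$. If $t\ge(1+\varepsilon)t_*$, then $\mathrm{TV}(\mathbb P_0,\mathbb P_1)\to1$.

**Theorem 2 (rotation).** If $t\le(1-\varepsilon)t_*$, every estimator $\hat Q\in O(d)$ has $\mathbb E_1\langle\hat Q,Q_*\rangle=o(d)$. If $t\ge(1+\varepsilon)t_*$ and $d\ll\sqrt{n\log n}$, some estimator has $\mathbb E_1\|\hat Q-Q_*\|_F^2=o(d)$.

**Theorem 3 (matching).** Let $d\gg\log n$.

(a) Put $t_m=2\log n/d$ if $d\ll\sqrt{n\log n}$, and $t_m=t_*$ otherwise. If $t\ge(1+\varepsilon)t_m$, some estimator matches $n-o(n)$ points correctly with high probability. If $t\le(1-\varepsilon)t_m$, every estimator matches $o(n)$ points correctly in expectation.

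(b) Put $t_e=4\log n/d$ if $d\ll\sqrt{n\log n}$, and $t_e=2\sqrt{\log n/n}$ if $d\gg\sqrt{n\log n}$. The optimal probability of recovering $\pi_*$ exactly tends to $1$ if $t\ge(1+\varepsilon)t_e$, and to $0$ if $t\le(1-\varepsilon)t_e$.

The negative parts of Theorem 3 for $d\ll\sqrt{n\log n}$ are the results of [DCK, WYFM] quoted above. Everything else is proved here.

Thus, for $\log n\ll d\ll\sqrt{n\log n}$, the unknown rotation does not change the matching thresholds. For $d\gg\sqrt{n\log n}$, the thresholds equal those of Wigner matrices with correlation $\rho^2$ [Ga, WXY1, WXY2], although Wishart and Wigner matrices are distinguishable until $d\asymp n^3$. For $\log n\ll d\le n^{1/2-\Omega(1)}$, there is a phase in which the rotation can be learned but no positive fraction of the points can be matched.

Our procedures are not computationally efficient in general. In the window $d\asymp\sqrt{n\log n}$, the threshold $t_\circ$ is implicit, and we do not determine the constant for exact recovery.

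### Method

We use the two-part strategy of [GWX].

* For the upper bound, correlate the two empirical measures, so that the permutation disappears, and maximize over a net of the continuous parameter.
* For the lower bound, fix two replicas of that parameter and average over the permutation cycle by cycle.

Here the Hermite modes carry total signal $\sum_{\alpha\in\mathbb N^d}t^{|\alpha|}\approx e^{td}$, and the net has entropy $d^{2+o(1)}$. This suggests $td=2\log d$.

The normal approximation in [GWX] is limited to logarithmically many modes. We avoid it by using a spherical-cap kernel and decoupling. (Counts of close pairs were used for a known rotation in [Ta].) For the converse we truncate on fixed-point sets, as Wu, Xu and Yu [WXY1, WXY2] did for graphs with independent edges.

## 2. Preliminaries

We write $\|\cdot\|$ for the operator norm, $c,C$ for positive constants, and "whp" for probability tending to one. The matrix $X_S$ has rows $X_i$, $i\in S$. We use four standard facts.

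**(F1)** (Hanson–Wright [V].) Let $g$ be standard Gaussian, $T$ symmetric and $u$ a vector. With probability at least $1-4e^{-x}$,
$$|g^\top Tg-\operatorname{tr}T+\langle u,g\rangle|\le C\big(\sqrt x\,(\|T\|_F+|u|)+x\|T\|\big).$$

**(F2)** ([V, Theorem 4.6.1].) If $G$ is an $s\times d$ standard Gaussian matrix and $h\ge s$, then $\|GG^\top-dI\|\le C(\sqrt{hd}+h)$ with probability at least $1-2e^{-2h}$.

**(F3)** (Maurey–Pisier [P].) A smooth function $f$ of a standard Gaussian vector satisfies $\mathbb Ee^{f-\mathbb Ef}\le\mathbb Ee^{\pi^2|\nabla f|^2/8}$.

**(F4)** ([Me, Chapters 3 and 5].) Let $Q$ be uniform on either component of $O(d)$, $d\ge3$. If $f$ is $\mathsf L$-Lipschitz in Frobenius norm, then $\log\mathbb Ee^{f-\mathbb Ef}\le C\mathsf L^2/d$. Also $|\mathbb E\operatorname{tr}Q^m|\le2$ for all $m\ge1$. The latter follows from the eigenangle density, which is a constant plus or minus a Dirichlet kernel.

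Adding Gaussian noise to $Y$ and rescaling lowers $t$ and preserves $\mathbb P_0$. So we may take $t$ within a constant factor of the relevant threshold. Passing to subsequences, it suffices to treat three settings. In each, $t\to0$.

* **Low:** $\log n/\log d\to\kappa\in(2,\infty]$ and $t=a^2\log d/d$, with $a>0$ fixed.
* **Middle:** $\log n\ll d=O(\sqrt{n\log n})$ and $td\asymp\log n$.
* **High:** $d\gg\sqrt{n\log n}$ and $nt^2\asymp\log n$.

Theorems 1 and 2 need the Middle setting only for $d=n^{1/2+o(1)}$. In the Low setting, $t_*\sim a_*^2\log d/d$, where
$$b_*=\sqrt{2\min(1,\kappa-2)},\qquad a_*=\sqrt{4+2b_*^2}-b_*\ \ge\ b_*. \tag{1}$$

## 3. The sliced test

We prove the positive parts of Theorems 1 and 2 in the Low setting. Let $a>a_*$. By (1), we can choose $b\in(0,b_*)$ with
$$(a+b)^2/2-b^2>2,\qquad \kappa-b^2/2>2. \tag{2}$$
Put $v=(a+b)\sqrt{\log d}$ and
$$K(x,y)=\mathbf 1\{\langle x,y\rangle\ge v|x||y|/\sqrt d\},\qquad N(Q)=\sum_{i,j}K(QX_j,Y_i).$$
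Let $\mathcal N$ be a $1/d$-net of $O(d)$ in operator norm with $|\mathcal N|\le(3d)^{d^2}$. Put $H=\log(2(3d)^{d^2})=d^{2+o(1)}$.

Since $N$ ignores the labels, take $\pi_*=\mathrm{id}$ and fix $Q_*$. The pairs $(X_i,Y_i)$ are then iid under both hypotheses. All estimates below are uniform in $Q_*$.

**Cap probabilities.** For $G\sim N(0,I_d)$, the number $p=\mathbb EK(x,G)$ does not depend on $x\ne0$. Let $q(Q)=\mathbb EK(QX_1,Y_1)$ under the alternative, and let $\tau(Q)=\langle Q,Q_*\rangle/d$. We claim that, uniformly in $Q$,
$$p=d^{-(a+b)^2/2+o(1)},\qquad q(Q)=d^{-(a+b-a\tau(Q))^2/2+o(1)}. \tag{3}$$

Indeed, for a standard normal $g$,
$$\frac{\langle QX_1,Y_1\rangle}{|X_1|}=\rho\frac{\langle QX_1,Q_*X_1\rangle}{|X_1|}+\sqrt{1-t}\,g.$$
By (F1), outside an event of probability $O(e^{-c\sqrt d})$, the quantities $|X_1|^2$, $|Y_1|^2$ and $\langle QX_1,Q_*X_1\rangle$ are within $d^{3/4}$ of their means. The condition $K=1$ then reads $g\ge v-\tau\rho\sqrt d+o(1)$. This gives the formula for $q$, and the case $\rho=0$ gives $p$.

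**Off-diagonal terms.** Let $W_Q=\sum_{i\ne j}(K(QX_j,Y_i)-p)$. For a uniformly random subset $S\subset[n]$,
$$W_Q=4\,\mathbb E_SW_Q^S,\qquad W_Q^S=\sum_{i\in S,\,j\notin S}(K(QX_j,Y_i)-p).$$
Fix $S$ and $\theta\in(0,1]$. Under either hypothesis, $(Y_i)_{i\in S}$ is independent of $(X_j)_{j\notin S}$. Given the latter, $e^{\pm\theta W_Q^S}$ has mean $\phi_\pm^{|S|}$, where
$$\phi_\pm=\mathbb E_G\exp\Big(\pm\theta\sum_{j\notin S}(K(X_j,G)-p)\Big).$$
These quantities do not depend on $Q$, and $\phi_\pm\ge1$ by Jensen's inequality. Given $G$, the sum is a centered binomial, so $\mathbb E\phi_\pm\le e^{np\theta^2}$. Applying Jensen's inequality first conditionally and then unconditionally,
$$\theta\,\mathbb E\max_{\mathcal N}|W_Q^S|\le\mathbb E\log\big(|\mathcal N|(\phi_+^n+\phi_-^n)\big)\le H+n\,\mathbb E\log(\phi_+\phi_-)\le H+2n^2p\theta^2.$$
Optimizing over $\theta\le1$ gives
$$\mathbb E\max_{\mathcal N}|W_Q|\le Ce_n,\qquad e_n:=H+n\sqrt{pH}.$$

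**Conclusion.** Let $\bar q=\max_{\mathcal N}q(Q)=d^{-b^2/2+o(1)}$. By (2) and (3), $n\bar q\ge d^ce_n$.

The diagonal part of $N(Q)$ is binomial. The same moment generating function bound shows that its expected maximal deviation from its mean is $O(H+\sqrt{npH})$ under the null and $O(H+\sqrt{n\bar qH})$ under the alternative. Hence
$$\mathbb E_0\max_{\mathcal N}|N(Q)-n(n-1)p|\le Ce_n,$$
$$\mathbb E_1\max_{\mathcal N}|N(Q)-n(n-1)p-nq(Q)|=o(n\bar q).$$
So the test $\max_{\mathcal N}N(Q)\ge n(n-1)p+e_n\log d$ has vanishing errors. Moreover, a maximizer $\hat Q$ has $q(\hat Q)\ge\bar q/2$ whp. By (3) this forces $\tau(\hat Q)\to1$, that is, $\|\hat Q-Q_*\|_F^2=o(d)$. ∎

## 4. The second moment

From now on, $\mathbb P$ and $\mathbb E$ refer to the model with $\pi_*=\mathrm{id}$ and $Q_*=I$. Define
$$\ell_Q(x,y)=(1-t)^{-d/2}\exp\frac{2\rho\langle Qx,y\rangle-t|x|^2-t|y|^2}{2(1-t)}.$$
For $F\subset[n]$ and a set $\mathcal B$ of pairs $(\pi,Q)$, put
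$$L_{F,Q}=\prod_{i\in F}\ell_Q(X_i,Y_i),\qquad L_F=\int L_{F,Q}\,dQ,\qquad L(\mathcal B)=\mathbb E_\pi\!\int\mathbf 1_{\mathcal B}\prod_{i=1}^n\ell_Q(X_{\pi(i)},Y_i)\,dQ.$$
Here $\pi$ is uniform and $dQ$ is Haar measure. The total mass $L$ equals $d\mathbb P_1/d\mathbb P_0$, and the posterior is $L(\cdot)/L$. By invariance, we may study $L$, and the posterior relative to the truth, under $\mathbb P$.

Let $c_j$ be the number of $j$-cycles of $\pi$. Put $D_j(Q)=\det(I-t^jQ^j)^{-1}$, and let $\|\cdot\|_u$ denote the $L^u(dQ)$ norm.

**Lemma 4.** For a $j$-cycle $O$ of $\pi$, for $u\ge1$, and for weights $w_j\ge1$,
$$\mathbb E\prod_{i\in O}\ell_Q(X_{\pi(i)},Y_i)=D_j(Q), \tag{4}$$
$$\|D_1^k\|_u\le(1-t^2)^{-k(ku+2)/2}, \tag{5}$$
$$\mathbb E_\pi\prod_{j=1}^nw_j^{c_j}\le\exp\sum_{j=1}^n\frac{w_j-1}{j}. \tag{6}$$

*Proof.* The left side of (4) is $\mathbb E_0\prod_{i\in O}\ell_I(X_i,Y_i)\ell_Q(X_{\pi(i)},Y_i)$. By Mehler's formula, integrating out $Y_i$ leaves the kernel of an operator that acts on the $m$th Hermite chaos as $t^m\operatorname{Sym}^mQ$. Integrating out the $X_i$ gives the trace of its $j$th power, which is $\sum_mt^{jm}\operatorname{tr}\operatorname{Sym}^m(Q^j)=D_j(Q)$.

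By Molien's formula, $\int D_1^m\,dQ$ is the Hilbert series, evaluated at $t$, of the $O(d)$-invariant polynomials in $m$ vectors. By Weyl's first fundamental theorem, this algebra is generated by the $\binom{m+1}2$ inner products. So $\int D_1^m\,dQ\le(1-t^2)^{-m(m+1)/2}$. Taking $m=\lceil ku\rceil$ and using $\|D_1^k\|_u\le\|D_1\|_m^k$ gives (5).

By the cycle index formula, the left side of (6) is the coefficient of $z^n$ in $(1-z)^{-1}\exp\sum_{j\le n}(w_j-1)z^j/j$. The exponential has nonnegative coefficients, which gives (6). ∎

A *truncation* is a family of events $\mathcal E_F$, each determined by the pairs indexed by $F$, such that $\mathcal E=\bigcap_F\mathcal E_F$ holds whp under $\mathbb P$. Events we do not specify are the whole space.

Put $r=1$ in the Low and Middle settings and $r=1+1/\log n$ in the High setting. Let $r'$ be the conjugate exponent. Define
$$g_F(Q)=\mathbb E[L_{F,Q}\mathbf 1_{\mathcal E_F}]\le D_1(Q)^{|F|},\qquad B_k=\max_{|F|=k}\|g_F\|_r.$$
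By (5) and the bound $D_1\le(1-t)^{-d}$, every truncation satisfies
$$\log B_k\le C\min(k^2t^2,\ ktd). \tag{7}$$

**Longer cycles.** We choose weights $w_j\ge1$ such that $R=\prod_{j\ge2}D_j^{c_j}$ satisfies $\|R\|_{r'}\le\prod_{j\ge2}w_j^{c_j}$. In the Low and Middle settings, take $w_j=(1-t^j)^{-d}$.

In the High setting, write $\log D_j=\sum_{l\ge1}t^{jl}\operatorname{tr}(Q^{jl})/l$. For $j\ge2$ this function is $Ct^2\sqrt d$-Lipschitz, and by (F4) its mean on each component is at most $Ct^2$. With $m=\sum_{j\ge2}c_j\le n$, (F4) gives
$$\log\|R\|_{r'}\le C(mt^2+r'm^2t^4).$$
So we may take $w_j=\exp(C\log^3n/n)$.

In all settings $\max_jw_j=n^{o(1)}$. Moreover,
$$\omega:=\sum_{j=2}^n(w_j-1)/j\to0$$
in the Low and High settings, and in the Middle setting when $d=n^{1/2+o(1)}$.

Different cycles involve independent pairs. Bound $\mathbf 1_{\mathcal E}$ by $\mathbf 1_{\mathcal E_F}$, where $F$ is the fixed-point set of $\pi$. Then (4) and Hölder's inequality give
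$$\mathbb E[\mathbf 1_{\mathcal E}L(c_1=k)]\le B_k\,\mathbb E_\pi\Big[\mathbf 1_{c_1=k}\prod_{j\ge2}w_j^{c_j}\Big]\le\frac{B_k}{k!}\min\{e^\omega,e^{o(n\log n)}\}. \tag{8}$$
For the last step, choose the fixed-point set and apply either (6) or $\max_j w_j=n^{o(1)}$ to the other $n-k$ points.

**Lemma 5.** Let $k_0=\lfloor t^{-2}/\log(1/t)\rfloor$. Suppose that $\omega\to0$ and that some truncation has $B_k\le2^{-k}k!$ for all $k>k_0$. Then $\mathrm{TV}(\mathbb P_0,\mathbb P_1)\to0$. Moreover, every estimator matches $o(n)$ points in expectation and has $\mathbb E_1\langle\hat Q,Q_*\rangle=o(d)$.

*Proof.* By (7), $B_k\le w_1^k$ for $k\le k_0$, where $w_1=e^{Ck_0t^2}\to1$. By (6) and (8),
$$\mathbb E[L\mathbf 1_{\mathcal E}]\le e^{w_1-1+\omega}+e^\omega2^{-k_0}=1+o(1).$$
Hölder's inequality gives $\mathbb P(\mathcal E)^3\le\mathbb E[L\mathbf 1_{\mathcal E}]\,(\mathbb EL^{-1/2})^2$. So the Hellinger affinity $\mathbb E_0\sqrt L=\mathbb EL^{-1/2}$ tends to $1$. Thus $\mathrm{TV}\to0$, and $L\to1$ in probability.

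By (8), $\mathbb E[\mathbf 1_{\mathcal E}L(c_1>m)]\le\sum_{k>m}2^k/k!+o(1)$ for fixed $m$.

For fixed $k$ and $\delta>0$, the norm $\|D_1^k\|_4$ is bounded. The set $\{\operatorname{tr}Q>\delta d\}$ has vanishing Haar measure, because $\int(\operatorname{tr}Q)^2dQ=1$. Hence $\|D_1^k\mathbf 1_{\operatorname{tr}Q>\delta d}\|_r\to0$, and the proof of (8) gives $\mathbb EL(c_1=k,\operatorname{tr}Q>\delta d)\to0$.

Let $m\to\infty$ and $\delta\to0$. In matrix notation, a posterior sample $(\Pi',Q')$ then satisfies $\mathbb E_1\langle\Pi',\Pi_*\rangle=o(n)$ and $\mathbb E_1\langle Q',Q_*\rangle\le o(d)$. These are the expected squared Frobenius norms of the two posterior means. Cauchy–Schwarz finishes the proof. ∎

### The converse in the Low setting

Let $a<a_*$ and $\beta=b_*/a_*\in(0,1]$. Here $k_0=d^{2-o(1)}$.

Under $\mathbb P$, each coordinate contributes $-\frac12\log(1-t)+\frac\rho2(g_1^2-g_2^2)$ to $\log\ell_I$, with $g_1,g_2$ independent standard normals. Hence
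$$\mu:=\mathbb E_0\ell_I^{1+\beta}=\big[(1-t)^\beta(1-\beta^2t)\big]^{-d/2}=d^{a^2\beta(1+\beta)/2+o(1)}.$$
For $|F|=k$, rotation invariance and Jensen's inequality give $\mathbb EL_F^\beta=\mathbb E_0L_F^{1+\beta}\le\mu^k$.

For $k>k_0$, set $\mathcal E_F=\{L_F^\beta\le(2e\mu n/k)^k\}$. By Markov's inequality, $\mathbb P(\mathcal E^c)\le\sum_{k>k_0}2^{-k}\to0$. Since $\|g_F\|_1=\mathbb E[L_F^\beta L_F^{1-\beta}\mathbf 1_{\mathcal E_F}]$,
$$B_k^{1/k}\le\mu^{1/\beta}(2en/k_0)^{(1-\beta)/\beta}.$$

If $\kappa\ge3$, then $\beta=1$ and the right side is $d^{a^2+o(1)}$ with $a^2<2$. If $\kappa<3$, then $n/k_0=d^{b_*^2/2+o(1)}$, and the exponent of $d$ on the right tends to
$$\frac{a^2(1+\beta)}2+\frac{1-\beta}\beta\cdot\frac{b_*^2}2<\frac{(a_*+b_*)^2}2-b_*^2=2.$$
In both cases $B_k\le(k/2e)^k\le2^{-k}k!$ for $k>k_0$. Lemma 5 completes the proof of Theorems 1 and 2 in the Low setting. ∎

## 5. The Middle and High settings

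Put $J=I_n(t)/n$ in the Middle setting and $J=nt^2/4$ in the High setting.

**Proposition 6.** In both settings:

(a) Whp under $\mathbb P$, $\log L_{[n]}\ge nJ-o(n\log n)$.

(b) For any $k_1=n^{1-o(1)}$, some truncation has $\log B_k\le kJ+o(k\log n)$, uniformly in $k\ge k_1$.

*Proof in the Middle setting.* Let $|F|=k$. View $f=\log L_F$ as a function of the standard Gaussian vector $(X_F,Z_F)$. Its mean is $I_k$. Its gradient is a weighted average of the gradients of $\log L_{F,Q}$, so
$$|\nabla f|^2\le Ct(\|X_F\|_F^2+\|Z_F\|_F^2).$$
By (F3), $\log\mathbb Ee^{\theta(f-I_k)}\le C\theta^2tkd$ for $|\theta|\le1$. Therefore, for $\eta\le1$,
$$\mathbb P(|\log L_F-I_k|>\eta k\log n)\le2e^{-c\eta^2k\log n}. \tag{9}$$
This proves (a).

The increment $I_{k+1}-I_k$ is the expected Kullback–Leibler divergence, from the standard Gaussian, of the conditional law of one pair given $k$ others. By exchangeability and convexity it is nondecreasing in $k$. Thus $I_k\le kJ$.

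Choose $\eta\to0$ with $c\eta^2\log n\ge\log(2en/k_1)$. For $k\ge k_1$, set $\mathcal E_F=\{\log L_F\le kJ+\eta k\log n\}$. By (9) and a union bound this is a truncation, and it satisfies (b). ∎

The High setting is proved in Section 6. We first deduce the theorems.

**Locating $t_\circ$.** Put $\lambda=nt/d$. For $t\le1/2$,
$$\frac{td}2\Big(1-\frac{\log(1+2\lambda)}\lambda\Big)\le\frac{I_n(t)}n\le\frac{td}{2(1-t)}. \tag{10}$$
The upper bound follows by revealing $Q_*$. For the lower bound, note that with $\pi_*=\mathrm{id}$ and $Q_*$ Haar, the covariance of $Y$ given $X$ is $((1-t)I+tXX^\top/d)\otimes I$. The Gaussian maximum entropy bound and concavity of $\log\det$ give
$$I_n(t)\ge-\frac{nd}2\log(1-t)-\frac d2\,\mathbb E\log\det\Big(I+\frac{tX^\top X}{(1-t)d}\Big)\ge\frac{ndt}2-\frac{d^2}2\log(1+2\lambda).$$

By (10), $t_\circ\asymp\log n/d$ for $\log n\ll d=O(\sqrt{n\log n})$. If also $d\ll\sqrt{n\log n}$, then $t_\circ\sim2\log n/d$.

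Moreover, $I_n(t)/t$ is nondecreasing. Indeed, given $X$, passing from $t'$ to $t<t'$ applies the Ornstein–Uhlenbeck semigroup to $Y$. By the Gaussian log-Sobolev inequality, this contracts relative entropy by the factor $t/t'$.

So in both settings, for large $n$, taking $t=(1-\varepsilon)t_m$ gives $J\le(1-\varepsilon/2)\log n$, and taking $t=(1+\varepsilon)t_m$ gives $J\ge(1+\varepsilon/2)\log n$. Also $t_m\sim t_*$ whenever $d\ge n^{1/2-o(1)}$.

**Below the threshold.** Let $d\ge n^{1/2-o(1)}$ and $J\le(1-\varepsilon/2)\log n$. Then $\omega\to0$ and $k_0=n^{1-o(1)}$. Proposition 6(b) gives $B_k\le n^{(1-\varepsilon/3)k}\le2^{-k}k!$ for $k>k_0$. Lemma 5 proves all the remaining negative statements of Theorems 1–3.

**Above the threshold.** Let $J\ge(1+\varepsilon/2)\log n$. By Proposition 6(a), whp
$$L\ge L_{[n]}/n!\ge\exp\{n(J-\log n)-o(n\log n)\}.$$
Since $\mathbb E_0L=1$, the test $L>n$ succeeds. This completes Theorem 1.

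Fix $\delta\in(0,1)$. In (8), use (7) for $k<n/\log n$ and Proposition 6(b) for larger $k$. This gives
$$\mathbb E[\mathbf 1_{\mathcal E}L(c_1\le(1-\delta)n)]\le\exp\{(1-\delta)n(J-\log n)+o(n\log n)\}.$$
By Markov's inequality and the lower bound on $L$, the posterior mass of $\{c_1\le(1-\delta)n\}$ tends to zero. Hence, for some deterministic $\delta_n\to0$, a posterior sample $\tilde\pi$ makes at most $\delta_nn$ errors whp. This completes Theorem 3(a). ∎

## 6. Proposition 6 in the High setting

For $S\subset[n]$ and a permutation $\sigma$ of $S$, define
$$M_S^\sigma=\sum_{i\in S}Y_iX_{\sigma(i)}^\top,\qquad U_S^\sigma=\sum_{\substack{i,j\in S\\ i<j}}\langle Y_i,Y_j\rangle\langle X_{\sigma(i)},X_{\sigma(j)}\rangle.$$
We omit $\sigma$ when it is the identity. The next two lemmas are also used in Section 7.

**Lemma 7.** Suppose $d\gg\log n$ and $\min(td,nt^2)\ge c\log n$. Whp under $\mathbb P$, the following hold for all nonempty $S$ and all $\sigma$, where $s=|S|$ and $h=s\log(en/s)$:
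$$\|M_S^\sigma\|\le C(h+d),\qquad|U_S^\sigma|\le Cstd\sqrt{hn},\qquad\|M_S^\sigma\|_F^2\le(1+o(1))sd^2+2|U_S^\sigma|.$$

*Proof.* Whp all $|X_i|^2$ and $|Y_i|^2$ equal $(1+o(1))d$. Expanding $\|M_S^\sigma\|_F^2$ then gives the third bound.

We have $s\le h\le n$, $\binom ns\le e^h$ and $\sum_se^{-h}\to0$. So whp the bound in (F2) holds for all $X_S$ and $Y_S$. This gives the first bound.

Let $A$ be the off-diagonal part of $X_SX_S^\top$. Then
$$\|A\|\le C(\sqrt{hd}+h),\qquad\|A\|_F^2\le Cshd.$$
For the second inequality, bound $\|A\|_F^2$ by $s\|A\|^2$ if $h\le d$, and by $\|X_S\|^2\|X_S\|_F^2$ otherwise.

Let $A^\sigma$ be $A$ relabeled by $\sigma$, so that $2U_S^\sigma=\operatorname{tr}(Y_S^\top A^\sigma Y_S)$. Given $X$, this is a quadratic polynomial in $Z_S$. Its mean is $t\langle A^\sigma,A\rangle$, its quadratic part is $(1-t)A^\sigma\otimes I$, and its linear part is $2\rho\sqrt{1-t}\,A^\sigma X_S$.

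Apply (F1) with $x=2s\log n$, and take a union bound over the at most $n^s$ pairs $(S,\sigma)$ of each size. Whp,
$$|U_S^\sigma|\le Cs\Big[thd+d\sqrt{h\log n}+(\sqrt{hd}+h)\big(\log n+\sqrt{td\log n}\big)\Big].$$
Since $\log n\le Ctd$, the bracket is $O(thd+d\sqrt{h\log n})$. Since $\log n\le Cnt^2$ and $h\le n$, this is $O(td\sqrt{hn})$. ∎

**Lemma 8.** Let $(x,y)$ be centered Gaussian with covariance at most $(1+\eta)I$, and let $\|T\|\le\eta\le1/4$. Then
$$\log\mathbb E\exp\big(\langle y,Tx\rangle-\mathbb E\langle y,Tx\rangle\big)\le(1+C\eta)\|T\|_F^2/2.$$

*Proof.* Diagonalize $\langle y,Tx\rangle=\frac12\sum_i\nu_ig_i^2$ with $g_i$ iid standard normal. Then $|\nu_i|\le\eta(1+\eta)$ and $\sum_i\nu_i^2\le2(1+\eta)^2\|T\|_F^2$. The left side equals $-\frac12\sum_i(\nu_i+\log(1-\nu_i))$, which is at most $\sum_i\nu_i^2/(4(1-|\nu_i|))$. ∎

Now assume the High setting, so $nt/d\to0$. By Lemma 7, there are $C_1$ and a deterministic $\eta_n\to0$ such that whp every $S$ satisfies
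$$\|M_S\|\le C_1(n+d),\qquad\|M_S\|_F^2\le(1+\eta_n)|S|d^2.$$
Let $\mathcal G_F$ be the event that this holds for all $S\subset F$.

**Lemma 9.** Let $|F|=k$. Suppose that under $\tilde{\mathbb P}$ the pairs $(X_i,Y_i)$, $i\in F$, are iid centered Gaussian with covariance $I+O(\rho)$ in operator norm. Put $\Gamma=\tilde{\mathbb E}[Y_iX_i^\top]$. Uniformly in $k\le n$ and $0\le u\le t$,
$$\tilde{\mathbb P}\Big(\mathcal G_F,\ \Big|U_F-\tbinom k2\|\Gamma\|_F^2\Big|\ge udk^2/2\Big)\le2e^{-(1-o(1))u^2k^2/4}.$$

*Proof.* Take $F=[k]$. We have the martingale decomposition
$$U_F-\tbinom k2\|\Gamma\|_F^2=\sum_{j=1}^k\langle Y_jX_j^\top-\Gamma,\ T_j\rangle,\qquad T_j=M_{[j-1]}+(k-j)\Gamma.$$
Replace $T_j$ by zero when $\mathcal G_{[j-1]}$ fails. This preserves predictability and changes nothing on $\mathcal G_F$. Deterministically, we now have $\|T_j\|\le C(n+d)$ and
$$\|T_j\|_F\le(1+o(1))d\sqrt{j-1}+O(k\sqrt{td})=d\big(\sqrt{j-1}+o(\sqrt k)\big).$$
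With $\theta=u/d$ we have $\theta\|T_j\|=o(1)$. Applying Lemma 8 successively bounds the moment generating function of the martingale at $\pm\theta$ by $\exp((1+o(1))\theta^2d^2k^2/4)$. Chernoff's bound gives the claim. ∎

**The truncation.** Let $k_2=n/\sqrt{\log n}$ and $\zeta=(\log n)^{-1/8}$. For $|F|=k\ge k_2$, set
$$\mathcal E_F=\mathcal G_F\cap\Big\{\Big|U_F-\tbinom k2td\Big|\le\zeta tdk^2/2\Big\}.$$
Under $\mathbb P$ we have $\Gamma=\rho I$. Lemma 9 gives $\mathbb P(\mathcal G_F\setminus\mathcal E_F)\le2\exp(-ck(\log n)^{1/4})$. Since $\binom nk\le\exp(k\log\log n)$, this is a truncation.

**Proof of (a).** Under $\mathbb P_0$ we have $\Gamma=0$, so Lemma 9 gives $\mathbb P_0(\mathcal E_{[n]})\le2e^{-(1-o(1))nJ}$. Both $\mathcal E_{[n]}$ and $L_{[n]}$ are invariant under rotations of $Y$. Hence, for every $z>0$,
$$\mathbb P(\mathcal E_{[n]},\,L_{[n]}\le z)=\mathbb E_0[L_{[n]};\,\mathcal E_{[n]},\,L_{[n]}\le z]\le z\,\mathbb P_0(\mathcal E_{[n]}).$$
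This proves (a).

**Proof of (b).** For $k<k_2$, (7) gives $\log B_k=o(k\log n)$.

For $k\ge k_2$, write $g_F(Q)=D_1(Q)^k\,\tilde{\mathbb P}_Q(\mathcal E_F)$. Under $\tilde{\mathbb P}_Q$ the pairs are iid with density $\ell_I\ell_Q/D_1(Q)$ relative to the standard Gaussian. This law is Gaussian with precision matrix
$$\frac1{1-t}\begin{pmatrix}(1+t)I&-\rho(I+Q)^\top\\-\rho(I+Q)&(1+t)I\end{pmatrix}.$$
So its covariance is $I+O(\rho)$, and $\Gamma=\rho(I+Q)+O(t)$ in operator norm, uniformly in $Q$. There are two cases.

* If $\operatorname{tr}Q\le-td$, then $\log D_1\le t\operatorname{tr}Q+dt^2\le0$. Thus $g_F(Q)\le1$.
* Otherwise $\|\Gamma\|_F^2\ge(2-o(1))td$. Then $\mathcal E_F$ forces a deviation as in Lemma 9 with $u=(1-o(1))t$. Thus $\tilde{\mathbb P}_Q(\mathcal E_F)\le2e^{-(1-o(1))k^2t^2/4}$.

Since $r\to1$, (5) gives $\|D_1^k\|_r\le e^{(1+o(1))k^2t^2/2}$. Therefore $B_k\le1+2e^{(1+o(1))k^2t^2/4}$. As $k^2t^2/4\le kJ$, this proves (b). ∎

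## 7. Exact recovery, and the rotation in the Middle setting

Assume either the High setting, where $nt/d\to0$, or the Middle setting with $d\ll\sqrt{n\log n}$, where $nt/d\to\infty$. Lemma 7 applies in both.

Suppose $t\ge(1+\varepsilon)t_m$, and let $\tilde\pi$ and $\delta_n$ be as in Section 5. The estimators below are equivariant, so we work under $\mathbb P$. Put
$$V=nd(d+nt),\qquad\theta=\frac t{2(d+nt)},\qquad\Lambda=\frac{ndt^2}{d+nt}.$$

We claim that whp the following hold, with deterministic $o(\cdot)$ terms, uniformly over sets $S$ of size $s\le2\delta_nn$, their complements $F$, and permutations $\sigma$ of $S$:
$$|U_S^\sigma|=o(stnd),\qquad\|M_S^\sigma\|_F^2=o(V), \tag{11}$$
$$\operatorname{tr}M_F=(1+o(1))\rho nd,\qquad\|M_F\|_F^2\le(1+o(1))V,\qquad\theta\|M_F\|=o(1). \tag{12}$$

Lemma 7 gives (11), since $h=o(n)$.

For the trace, Chebyshev's inequality gives $\operatorname{tr}M_{[n]}=(1+o(1))\rho nd$. Also $|\operatorname{tr}M_S|^2\le s\sum_{i\le n}\langle X_i,Y_i\rangle^2$, and the sum has mean $O(ntd^2)$. So $\operatorname{tr}M_S=o(\rho nd)$ uniformly.

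In the High setting, the other two bounds in (12) follow from $\mathcal G_{[n]}$. In the Middle setting, $V\sim n^2td$ and
$$\mathbb E\|M_{[n]}-\rho nI\|_F^2\le nd(d+2)=o(V). \tag{13}$$
Together with (11), this gives the Frobenius bound. Applying (F2) to the $2d\times n$ matrix $[X\ Z]^\top$ gives $\|M_{[n]}\|\le\rho n+C\sqrt{nd}=o(n)$. Lemma 7 gives $\|M_S\|=o(n)$. Since $\theta\le1/(2n)$, (12) follows.

**End of the proof of Theorem 2.** In the Middle setting, let $S$ be the set of points moved by $\tilde\pi$. Then $M_{[n]}^{\tilde\pi}=M_{[n]}-M_S+M_S^{\tilde\pi}$. By (11) and (13), whp
$$\|M_{[n]}^{\tilde\pi}/(\rho n)-I\|_F^2=o(d).$$
Take $\hat Q$ to be an orthogonal matrix nearest to $M_{[n]}^{\tilde\pi}/(\rho n)$. Then $\|\hat Q-I\|_F^2=o(d)$ whp. The same holds in expectation, since the loss is at most $4d$. ∎

**Proof of Theorem 3(b).** Only the positive part remains. Take $t=(1+\varepsilon)t_e$, so that $\Lambda\ge(4+\varepsilon)\log n$ for large $n$.

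Let $\hat\pi$ maximize the quadratic assignment objective $U_{[n]}^\pi$ over permutations within Hamming distance $\delta_nn$ of $\tilde\pi$. Whp this ball contains the identity, and all its members move at most $2\delta_nn$ points.

Let $\pi\ne\mathrm{id}$ move exactly the points of a set $S$ of size $s\le2\delta_nn$. With $\sigma=\pi|_S$ and $F=S^c$,
$$U_{[n]}^\pi-U_{[n]}=\Delta+U_S^\sigma-U_S,\qquad\Delta=\langle M_F,\,M_S^\sigma-M_S\rangle.$$
On (11), $\pi$ can tie or beat the identity only if $\Delta\ge-o(stnd)$.

Condition on the pairs indexed by $F$, and suppose they satisfy (12). Let $x,y$ stack the vectors indexed by $S$, and let $P_\sigma$ be the permutation matrix of $\sigma$. Then $\Delta=\langle y,Tx\rangle$ with $T=(P_\sigma-I)\otimes M_F$. Since $\sigma$ has no fixed points,
$$\mathbb E[\Delta\mid M_F]=-\rho s\operatorname{tr}M_F=-(1+o(1))stnd,\qquad\|T\|_F^2\le(2+o(1))sV,\qquad\theta\|T\|=o(1).$$
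By Lemma 8, the conditional probability that $\Delta\ge-o(stnd)$ is at most
$$\exp\{-(1-o(1))\theta stnd+(1+o(1))\theta^2sV\}=e^{-(1-o(1))s\Lambda/4}\le n^{-(1+\varepsilon/5)s}.$$
At most $n^s$ permutations move exactly $s$ points. Summing over $s\ge2$ shows that $\hat\pi=\mathrm{id}$ whp. ∎
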